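\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\br}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Energy Methods for Elliptic Homogenization Problems\\ in Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kenig and Shen on the uniform solvability of the $L^2$ Dirichlet, regularity and Neumann problems in Lipschitz domains, for symmetric elliptic systems with rapidly oscillating, periodic, H\"older continuous coefficients. Small scales are reduced to constant coefficients by a Neumann series, and large scales by one energy inequality. The representation of solutions by layer potentials, with uniform bounds for the densities, then follows from Green's formula.
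\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main results of Kenig and Shen \cite{KS}. These concern the operators
$$
\cL_\e=-\dv\big(A(X/\e)\nabla\big),\qquad \e>0,
$$
acting on $\br^m$-valued functions in $\br^d$, $d\ge3$. The matrix $A=(a_{ij}^{\alpha\beta})$ is real, and for some $\mu>0$, $\lambda\in(0,1)$ and $\tau\ge0$ it satisfies
\begin{gather}
a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha},\qquad
\mu|\xi|^2\le a_{ij}^{\alpha\beta}\xi_i^\alpha\xi_j^\beta\le\mu^{-1}|\xi|^2\quad(\xi\in\br^{dm}),\label{ell}\\
A(X+Z)=A(X)\quad(Z\in\mathbb{Z}^d),\qquad |A(X)-A(Y)|\le\tau|X-Y|^\lambda.\label{per}
\end{gather}

By a \emph{domain} we always mean a bounded Lipschitz domain $\Omega$ with connected boundary. We write $\|\cdot\|_2$ for the norm of $L^2=L^2(\partial\Omega,\br^m)$ and $L^2_0$ for the subspace of functions of mean zero. The space $W^{1,2}=W^{1,2}(\partial\Omega,\br^m)$ carries the norm
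$$
\|f\|_{1,2}=\|\nabla_{tan}f\|_2+[\sigma(\partial\Omega)]^{\frac1{1-d}}\|f\|_2 .
$$
The nontangential maximal function of $u$ is $(u)^*$, and ``n.t.'' refers to nontangential limits a.e.\ on $\partial\Omega$. A constant is \emph{good} if it depends only on $d,m,\mu,\lambda,\tau$ and the Lipschitz character of $\Omega$.

In the next three theorems $\Omega$ is a domain, $A$ satisfies \eqref{ell}--\eqref{per}, and $C$ is a good constant. In particular $C$ does not depend on $\e$.

\begin{thm}\label{thmD}
Given $f\in L^2$, there is exactly one solution of $\cL_\e u_\e=0$ in $\Omega$ with $(u_\e)^*\in L^2$ and $u_\e=f$ n.t. It satisfies $\|(u_\e)^*\|_2\le C\|f\|_2$, and it is the double layer potential of some $g_\e\in L^2$ with $\|g_\e\|_2\le C\|f\|_2$.
\end{thm}

\begin{thm}\label{thmR}
Given $f\in W^{1,2}$, there is exactly one solution of $\cL_\e u_\e=0$ in $\Omega$ with $(\nabla u_\e)^*\in L^2$ and $u_\e=f$ n.t. Its gradient has n.t.\ limits, and $\|(\nabla u_\e)^*\|_2\le C\|\nabla_{tan}f\|_2$. It is the single layer potential of some $g_\e\in L^2$ with $\|g_\e\|_2\le C\|f\|_{1,2}$.
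\end{thm}

\begin{thm}\label{thmN}
Given $f\in L^2_0$, there is, up to constants, exactly one solution of $\cL_\e u_\e=0$ in $\Omega$ with $(\nabla u_\e)^*\in L^2$ whose conormal derivative equals $f$ n.t. Its gradient has n.t.\ limits, and $\|(\nabla u_\e)^*\|_2\le C\|f\|_2$. For a suitable choice of the additive constant, it is the single layer potential of some $g_\e\in L^2_0$ with $\|g_\e\|_2\le C\|f\|_2$.
\end{thm}

\begin{remark}
The proof in \cite{KS} inverts the layer potentials of $\cL_\e$ on $\partial\Omega$. Their uniform boundedness is derived from the large-scale expansion of the fundamental solution due to Avellaneda and Lin \cite{AL91}. Their invertibility comes from jump relations, a continuity argument in $A$, and Rellich estimates. The latter require a three-step approximation of $A$ below the scale $\e$, and identities for a difference operator above it. Shen \cite{Shen17} later showed that the large-scale Rellich estimates follow from the $O(\e^{1/2})$ convergence rate in $H^1$. The proof in his monograph \cite{ShenBook} takes this route and keeps the rest of the scheme. It is the simplest earlier proof for systems that we know.

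For $m=1$ there are proofs without layer potentials \cite{KS-scalar,Shen-perf,SZ}. In particular, Shen and Zhuge \cite{SZ} split the maximal function at the scale $\e$, as we do. Those proofs rest on harmonic measure or on boundary H\"older estimates for the Green function, which are not available for systems in Lipschitz domains.
\end{remark}

\begin{remark}
Apart from textbook facts we quote three results, all much older than \cite{KS}: the interior gradient estimate \eqref{AL} of Avellaneda and Lin, with the resulting size bounds for the fundamental solution; the Coifman--McIntosh--Meyer theorem (Theorem \ref{CMM}); and the $L^2$ theory for \emph{constant} coefficients (Theorem \ref{const}). The first two are also used in \cite{KS}. The third is used in \cite{Shen17}, and in \cite{KS} for the Laplacian. No result of \cite{KS} or \cite{Shen17} is assumed. Lemmas \ref{kernel}, \ref{unique} and \ref{local} are versions of standard arguments that also appear in \cite{KS}, and we include their proofs.
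\end{remark}

\begin{remark}\label{rescale}
The three theorems and the Lipschitz character are invariant under dilation. We therefore take $\e=1$ from now on, write $\cL=\cL_1$, and allow $R=\operatorname{diam}(\Omega)$ to be arbitrary.
\end{remark}

The proof rests on three observations. First, if $R$ is small, the layer potentials of $\cL$ are within $O(R^\lambda)$ of those of a single constant matrix. A Neumann series then solves all three problems, and localization controls the maximal functions within unit distance of the boundary of any domain (Sections 3 and 4).

Second, beyond unit distance from the boundary, an error that is merely bounded in $L^2(\Omega)$ does no harm to the maximal function of a solution (Lemma \ref{transfer}). So the $H^1$ error estimate of \cite{Shen17} yields more than a Rellich estimate. It gives the bound for $(\nabla u)^*$ itself (Section 5).

Third, the same lemma handles the Dirichlet problem once the two-scale expansion is applied to the test function rather than to the solution. This shows that, in any bounded open set $O$, a solution $u$ lies within $C\|\nabla u\|_{L^2(O)}$ of \emph{some} solution of the homogenized system, in the norm of $L^2(O)$ (Section 6).

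The densities $g_\e$ are read off from Green's formula at the very end. Thus we need no expansion of the fundamental solution at infinity and, for variable coefficients, no singular integrals on large surfaces, jump relations, Rellich identities, smoothing of $A$, or continuity method. The uniform $L^p$ bounds for layer potentials, which \cite{KS} proves along the way, are neither used nor reproved.

\medskip

We close the introduction with some notation. The letters $C,c$ denote positive good constants. Let $\Omega_+=\Omega$, $\Omega_-=\br^d\setminus\overline\Omega$ and $\delta(X)=\operatorname{dist}(X,\partial\Omega)$. Sets such as $\{\delta<t\}$ are taken in $\Omega$, or in $\Omega_-$ when we work there. For $P\in\partial\Omega$ put
$$
\gamma(P)=\{X\in\Omega:|X-P|<a\,\delta(X)\},\quad (F)^*(P)=\sup_{\gamma(P)}|F|,\quad (F)^*_t=(F\one_{\delta<t})^*,
$$
and likewise in $\Omega_-$. The aperture $a$ is a large good constant, and changing it changes $\|(F)^*\|_2$ by a bounded factor. Let $n$ be the outer unit normal of $\Omega$. If $\cL u=F$ in $\Omega_\pm$, then $\partial_\nu u=h$ means that
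\begin{equation}\label{weak}
\int_{\Omega_\pm}A\nabla u\cdot\nabla\varphi=\pm\int_{\partial\Omega}h\cdot\varphi\,d\sigma+\int_{\Omega_\pm}F\cdot\varphi
\qquad\text{for all }\varphi\in C_0^\infty(\br^d,\br^m).
\end{equation}

\section{Nontangential maximal functions}

We use the following standard facts, which are proved by moving vertically in each boundary chart (see \cite{Verchota,Kenig}). Let $u\in C^1(\Omega)$ and $(\nabla u)^*\in L^2$. Then $u\in H^1(\Omega)$, $(u)^*\in L^2$, $u$ converges n.t.\ to its trace, and $\|\nabla_{tan}u\|_2\le C\|(\nabla u)^*\|_2$. If also $\cL u\in L^2(\Omega)$ and $n\cdot A\nabla u=h$ n.t., then $\partial_\nu u=h$ in the sense of \eqref{weak}. For functions of finite energy in $\Omega_\pm$, the statements about boundary values need only $(\nabla u)^*_t$ in place of $(\nabla u)^*$, for some $t>0$. Finally,
\begin{equation}\label{poincare}
\|w\|_{L^2(\delta<t)}\le Ct\,\|\nabla w\|_{L^2(\delta<Ct)}\qquad\text{for }w\in H^1_0(\Omega),\ t>0.
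\end{equation}

Avellaneda and Lin \cite{AL87} proved that if $\cL u=0$ in a ball $B=B(X,r)$ of any radius, then
\begin{equation}\label{AL}
\sup_{B(X,r/2)}|\nabla u|\le\frac Cr\Big(\frac1{|B|}\int_B|u|^2\Big)^{1/2}.
\end{equation}
Let $\cW F(X)$ be the square root of the mean of $|F|^2$ over $B(X,\delta(X)/2)$. If $u$ is a solution in that ball, then \eqref{AL} and Poincar\'e's inequality give
\begin{equation}\label{mean}
|u(X)|\le C\,\cW u(X),\qquad|\nabla u(X)|\le C\,\cW(\nabla u)(X).
\end{equation}

The inequalities in the next lemma are well known; compare \cite{AA}.

\begin{lemma}
For any function $F$ on $\Omega$ and any $t>0$,
\begin{gather}
\int_{\delta<t}|F|^2\le Ct\,\|(F)^*_t\|_2^2,\qquad\|(\cW F)^*\|_2\le C\|(F)^*\|_2,\label{layer}\\
\|(\cW F)^*\|_2^2\le C\int_\Omega|F|^2\,\delta^{-1}\,dX.\label{fubini}
\end{gather}
The last inequality also holds in $\Omega_-$.
\end{lemma}

\begin{proof}
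For $X\in\Omega$ the set $\{P:X\in\gamma(P)\}$ has measure comparable to $\delta(X)^{d-1}$, and the upper bound holds in $\Omega_-$ too. Since $\int_{\gamma(P)\cap\{\delta<t\}}\delta^{1-d}\le Ct$, Fubini's theorem gives the first inequality. If $X\in\gamma(P)$, then $B(X,\delta(X)/2)$ lies in the region $\gamma'(P)$ of aperture $2a+1$. This gives the second inequality. It also shows that $\cW F(X)^2\le C\int_{\gamma'(P)}|F|^2\delta^{-d}$, and integration in $P$ gives \eqref{fubini}.
\end{proof}

\begin{lemma}\label{transfer}
Let $\cL u=0$ in $\Omega$, and let $F$ be $u$ or $\nabla u$. If $|F|\le|F_1|+|F_2|$ on $\{\delta>t\}$, then
$$
\|(F\one_{\delta\ge2t})^*\|_2\le C\|(F_1\one_{\delta>t})^*\|_2+Ct^{-1/2}\|F_2\|_{L^2(\delta>t)}.
$$
\end{lemma}

\begin{proof}
By \eqref{mean}, $|F|\le C\cW(F_1\one_{\delta>t})+C\cW(F_2\one_{\delta>t})$ on $\{\delta\ge2t\}$. Apply \eqref{layer} to the first term and \eqref{fubini} to the second.
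\end{proof}

\section{Fundamental solutions and layer potentials}

As a consequence of \eqref{AL}, the operator $\cL$ has a matrix of fundamental solutions $\Gamma(X,Y)=\Gamma(Y,X)^T$, with $|\Gamma|\le C|X-Y|^{2-d}$ and $|\nabla_X\Gamma|+|\nabla_Y\Gamma|\le C|X-Y|^{1-d}$ (see \cite{HK}). The single and double layer potentials are
\begin{align*}
(\cS g)^\alpha(X)&=\int_{\partial\Omega}\Gamma^{\alpha\beta}(X,Y)g^\beta(Y)\,d\sigma(Y),\\
(\cD g)^\alpha(X)&=\int_{\partial\Omega}\frac{\partial\Gamma^{\alpha\beta}}{\partial y_i}(X,Y)\,n_j(Y)a_{ij}^{\beta\gamma}(Y)g^\gamma(Y)\,d\sigma(Y).
\end{align*}
We consider three boundary operators, defined by n.t.\ limits from inside $\Omega$:
\begin{equation}\label{three}
\cS:L^2\to W^{1,2},\qquad\partial_\nu\cS:L^2_0\to L^2_0,\qquad\cD:L^2\to L^2 .
\end{equation}

If $E$ is a constant matrix satisfying \eqref{ell}, let $\Theta_E(X-Y)$, $\cS_E$ and $\cD_E$ be the corresponding objects for $-\dv(E\nabla)$. The matrix $\Theta_E(Z)$ is symmetric, even and homogeneous of degree $2-d$ in $Z$, and smooth in $(E,Z)$ for $Z\ne0$. Hence, for each $k\ge0$,
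\begin{equation}\label{theta}
|\nabla^k\Theta_E(Z)|\le\frac{C_k}{|Z|^{d-2+k}},\qquad
|\nabla^k(\Theta_E-\Theta_{E'})(Z)|\le\frac{C_k|E-E'|}{|Z|^{d-2+k}}.
\end{equation}
We quote two classical theorems.

\begin{thm}\label{CMM}
There is an integer $\ell=\ell(d)$ with the following property. Let $k(Z,Y)$ be continuous in $Y\in\partial\Omega$, and smooth, odd and homogeneous of degree $1-d$ in $Z\neq0$. Assume that $\|k(\cdot,Y)\|_{C^\ell(\mathbb{S}^{d-1})}\le\kappa$ for all $Y$. Then, for $g\in L^2$, the function $Tg(X)=\int_{\partial\Omega}k(X-Y,Y)g(Y)\,d\sigma(Y)$ has n.t.\ limits, and $\|(Tg)^*\|_2\le C\kappa\|g\|_2$.
\end{thm}

For $k$ independent of $Y$ this is the usual form of the theorem of \cite{CMM}. The general case follows on expanding $k(\cdot,Y)$ in spherical harmonics \cite{MT99}.

\begin{thm}[\cite{Verchota,DKV,FKV,Fabes,Gao}]\label{const}
For a constant matrix satisfying \eqref{ell}, the operators \eqref{three} are isomorphisms. The norms of their inverses are bounded in terms of $d$, $m$, $\mu$ and the Lipschitz character of $\Omega$.
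\end{thm}

We carry this over to small domains by freezing the coefficients. For earlier uses of that device with layer potentials, see \cite{MT99,MT00,KS}.

\begin{lemma}\label{kernel}
If $0<r=|X-Y|\le1$, then $|\Gamma(X,Y)-\Theta_{A(Y)}(X-Y)|\le Cr^{2-d+\lambda}$ and
$$
|\nabla_X\Gamma(X,Y)-(\nabla\Theta_{A(Y)})(X-Y)|+|\nabla_Y\Gamma(X,Y)+(\nabla\Theta_{A(Y)})(X-Y)|\le Cr^{1-d+\lambda}.
$$
\end{lemma}

\begin{proof}
Fix $Y$ and put $E=A(Y)$, $U=\Gamma(\cdot,Y)-\Theta_E(\cdot-Y)$ and $F=(A-E)\nabla\Theta_E(\cdot-Y)$. Then $\cL U=\dv F$ and $U(X)=-\int_{\br^d}\nabla_Z\Gamma(X,Z)F(Z)\,dZ$, which is the usual formula for the difference of two fundamental solutions \cite{HK}. Since $2+\lambda<d$, for all $X\neq Y$ we get
$$
|U(X)|\le C\int_{\br^d}|X-Z|^{1-d}|Z-Y|^{1-d+\lambda}\,dZ=C|X-Y|^{2-d+\lambda}.
$$
On $B=B(X,r/2)$ the H\"older seminorm $[F]_\lambda$ is at most $Cr^{1-d}$. The interior Schauder estimate gives
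$$
|\nabla U(X)|\le Cr^{-1}\sup_B|U|+Cr^\lambda[F]_\lambda\le Cr^{1-d+\lambda}.
$$
For $\nabla_Y\Gamma$, exchange $X$ and $Y$, transpose, and use \eqref{theta} to replace $A(X)$ by $A(Y)$.
\end{proof}

\begin{lemma}\label{series}
Suppose that $R$ is at most a sufficiently small good constant. Then $\nabla\cS g$ and $\cD g$ have n.t.\ limits for $g\in L^2$, and $\|(\nabla\cS g)^*\|_2+\|(\cD g)^*\|_2\le C\|g\|_2$. Moreover, the operators \eqref{three} are isomorphisms whose inverses have norm at most $C$.
\end{lemma}

\begin{proof}
Let $R\le1$, and let $E$ be the value of $A$ at some point of $\Omega$. Put $k(Z,Y)=\nabla\Theta_{A(Y)}(Z)-\nabla\Theta_E(Z)$. By \eqref{theta}, Theorem \ref{CMM} applies to $\nabla\Theta_E$ with $\kappa=C$, and to $k$ with $\kappa=CR^\lambda$.

Let $X\in\gamma(P)$ and $Y\in\partial\Omega$, so that $|P-Y|\le(1+a)|X-Y|$. By Lemma \ref{kernel} and \eqref{theta}, the difference $\Gamma(X,Y)-\Theta_E(X-Y)$ is $O(R^\lambda|P-Y|^{2-d})$, and its gradients in $X$ and in $Y$ are
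$$
\pm k(X-Y,Y)+O(|P-Y|^{1-d+\lambda}).
$$
The kernel $|P-Y|^{1-d+s}$, with $s=\lambda$ or $1$, defines an operator on $L^2$ of norm at most $CR^s$. By dominated convergence the $O$-terms therefore contribute functions with n.t.\ limits. Since also $|A-E|\le CR^\lambda$ on $\partial\Omega$, we obtain
$$
\|(\nabla\cS g-\nabla\cS_Eg)^*\|_2+\|(\cD g-\cD_Eg)^*\|_2+R^{-1}\|\cS g-\cS_Eg\|_2\le CR^\lambda\|g\|_2 .
$$
This proves the first two assertions. By \eqref{weak}, $\partial_\nu\cS g$ has mean zero. As $\sigma(\partial\Omega)$ is comparable to $R^{d-1}$, each operator in \eqref{three} is within $CR^\lambda$ of its counterpart for $E$. Theorem \ref{const} and a Neumann series finish the proof.
\end{proof}

\section{Estimates for small scales}

From now on we work with weak solutions. The symbol $\cB u$ stands for either $\nabla_{tan}u$ or $\partial_\nu u$. In the first case, $\cB u\in L^2$ means that the trace of $u$ lies in $W^{1,2}$.

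\begin{definition}
The operator $\cL$ has the \emph{maximal property} in $\Omega$ if the following hold, with a good constant $C$, for every weak solution $u\in H^1(\Omega)$ of $\cL u=0$.
\begin{itemize}
\item[(G)] For either choice of $\cB$: if $\cB u\in L^2$, then $\nabla u$ has n.t.\ limits and $\|(\nabla u)^*\|_2\le C\|\cB u\|_2$.
\item[(D)] If $\nabla_{tan}u\in L^2$, then $\|(u)^*\|_2\le C\|u\|_2$.
\end{itemize}
\end{definition}

\begin{thm}\label{small}
There is a good constant $r_0\in(0,1]$ such that $\cL$ has the maximal property in $\Omega$ if $R\le r_0$. If $A$ is constant, no restriction on $R$ is needed.
\end{thm}

The proof uses a uniqueness lemma, which will serve again in Section 7.

\begin{lemma}\label{unique}
Assume that {\rm(G)} holds in $\Omega$. If $\cL u=0$ in $\Omega$, $(u)^*\in L^2$ and $u=0$ n.t., then $u=0$.
\end{lemma}

\begin{proof}
Let $F\in C_0^\infty(\Omega,\br^m)$, and let $w\in H_0^1(\Omega)$ solve $\cL w=F$. The potential $V=\int\Gamma(\cdot,Y)F(Y)\,dY$ is in $C^1(\br^d)$. Applying (G) to $w-V$ we find that $(\nabla w)^*\in L^2$. Let $\theta=\min\{(\delta/t-1)_+,1\}$, with $t$ so small that $\theta=1$ on the support of $F$. Then
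$$
\int_\Omega F\cdot u=\int_\Omega A\nabla w\cdot\nabla(\theta u)-\int_\Omega A\nabla u\cdot\nabla(\theta w).
$$
By symmetry only the terms containing $\nabla\theta$ survive. Caccioppoli's inequality for $u$, \eqref{poincare} for $w$, and \eqref{layer} give
\begin{align*}
\Big|\int_\Omega F\cdot u\Big|&\le\frac Ct\int_{t<\delta<2t}\big(|\nabla w||u|+|\nabla u||w|\big)\\
&\le\frac Ct\|\nabla w\|_{L^2(\delta<Ct)}\|u\|_{L^2(\delta<3t)}\le C\|(\nabla w)^*\|_2\|(u)^*_{3t}\|_2 .
\end{align*}
The last factor tends to $0$ with $t$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
We use Lemma \ref{series}. If $\nabla_{tan}u\in L^2$, subtract a constant so that $\|u\|_{1,2}\le C\|\nabla_{tan}u\|_2$, and choose $g$ so that $\cS g$ has the same trace as $u$. If $\partial_\nu u\in L^2$, then $\partial_\nu u\in L^2_0$, and we choose $g$ with $\partial_\nu\cS g=\partial_\nu u$. In both cases $\|g\|_2\le C\|\cB u\|_2$, and $\nabla u=\nabla\cS g$ by uniqueness in $H^1(\Omega)$. This proves (G).

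For (D), choose $g$ with $\cD g=u$ on $\partial\Omega$ and $\|g\|_2\le C\|u\|_2$. By (G), $(u)^*\in L^2$ and $u$ converges n.t.\ to its trace. So $u=\cD g$ in $\Omega$ by Lemma \ref{unique}, and (D) follows. The last assertion follows by dilation.
\end{proof}

Next we localize. Suppose that, after a rigid motion, $\Omega_\pm$ is given near $0$ by $x_d>\psi(x')$, where $\psi(0)=0$ and $\|\nabla\psi\|_\infty\le M$. The set
$$
Z(s)=\{(x',x_d):|x'|<s,\ \psi(x')<x_d<10(M+1)s\}
$$
is called a \emph{box}. It is a domain whose Lipschitz character depends only on $d$ and $M$. Let $\Delta(s)$ be the part of $\partial Z(s)$ on the graph of $\psi$, and let $\Sigma(s)$ be the rest.

\begin{lemma}\label{local}
Let $0<r\le\min(t,R)$, and assume that $\cL$ has the maximal property in all boxes of diameter at most $r$. Let $u$ be an $H^1$ solution of $\cL u=0$ in $\{X\in\Omega_\pm:\delta(X)<2t\}$. If $\cB u\in L^2$, then $\nabla u$ has n.t.\ limits and
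\begin{equation}\label{locG}
\|(\nabla u)^*_t\|_2^2\le C\|\cB u\|_2^2+\frac Cr\int_{\delta<2t}|\nabla u|^2 .
\end{equation}
If $\nabla_{tan}u\in L^2$, then also
\begin{equation}\label{locD}
\|(u)^*_t\|_2^2\le C\|u\|_2^2+\frac Cr\int_{\delta<2t}|u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $r_1=cr$ with $c$ small. Cover $\partial\Omega$ by sets $\Delta(r_1/2)$ whose boxes $Z(2r_1)\subset\Omega_\pm$ have diameter at most $r$ and bounded overlap. Fix one of them. The surfaces $\Sigma(s)$ are level sets of $p(X)=\max\{|x'|,x_d/(10(M+1))\}$, so the coarea formula gives
\begin{equation}\label{coarea}
\int_{r_1}^{2r_1}\int_{\Sigma(s)}|F|^2\,d\sigma\,ds\le C\int_{Z(2r_1)}|F|^2\qquad\text{for }F=u,\ \nabla u .
\end{equation}

For a.e.\ $s\in(r_1,2r_1)$, the datum $\cB u$ of $u|_{Z(s)}$ lies in $L^2(\partial Z(s))$. It has the same modulus as the given datum on $\Delta(s)$, and modulus at most $C|\nabla u|$ on $\Sigma(s)$. Indeed, in the tangential case the restrictions of $u$ to $\Delta(s)$ and $\Sigma(s)$ are $W^{1,2}$ functions. For a.e.\ $s$ they agree on the common edge, because $u$ converges to its trace on almost every vertical line. In the conormal case, test the equation with $\varphi\min\{k(s-p)_+,1\}$ and let $k\to\infty$. The coarea formula and Lebesgue differentiation give \eqref{weak} on $Z(s)$, for a.e.\ $s$ and for $\varphi$ in a countable dense set.

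If $P\in\Delta(r_1/2)$ and $c$ is small, then $\gamma(P)\cap\{\delta<cr_1\}$ lies in the approach region of $Z(s)$ at $P$. By (G) in $Z(s)$, $\nabla u$ has n.t.\ limits on $\Delta(r_1/2)$, and
$$
\int_{\Delta(r_1/2)}|(\nabla u)^*_{cr_1}|^2\,d\sigma\le C\int_{\Delta(2r_1)}|\cB u|^2\,d\sigma+C\int_{\Sigma(s)}|\nabla u|^2\,d\sigma .
$$
Average in $s$, use \eqref{coarea}, and sum over the boxes. This gives \eqref{locG} with $(\nabla u)^*_{cr_1}$ on the left. On $\{cr_1\le\delta<t\}$ we have $|\nabla u|\le C\cW(\nabla u\,\one_{cr_1/2<\delta<2t})$ by \eqref{mean}, so \eqref{fubini} bounds the remaining part. The same argument, with (D) in place of (G), gives \eqref{locD}.
\end{proof}

We decrease $r_0$ so that Theorem \ref{small} applies to boxes as well as to $\Omega$. In the next two sections we may then assume that $R>r_0$, and Lemma \ref{local} is available for every $r\le\min(t,r_0)$.

\section{Estimates for large scales, Part I}

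In this section we treat the regularity and Neumann problems together.

\begin{thm}\label{largeG}
Property {\rm(G)} holds in every domain.
\end{thm}

We recall the usual objects of periodic homogenization \cite{JKO}. The corrector $\chi_j^\beta=(\chi_j^{\alpha\beta})_\alpha$ is the periodic function of mean zero with $\cL(\chi_j^\beta+x_je^\beta)=0$, where $(e^\beta)$ is the standard basis of $\br^m$. Schauder estimates give $\|\chi\|_{C^{1,\lambda}}\le C$. The homogenized matrix $\widehat A$ is the constant matrix for which
$$
b_{ij}^{\alpha\beta}=a_{ij}^{\alpha\beta}+a_{ik}^{\alpha\gamma}\partial_k\chi_j^{\gamma\beta}-\widehat a_{ij}^{\alpha\beta}
$$
has mean zero. It satisfies \eqref{ell}. By Theorem \ref{small}, the operator $\cL_0=-\dv(\widehat A\nabla)$ has the maximal property in every domain.

Let $q_{ij}$ be the periodic solution of $\Delta q_{ij}=b_{ij}$ with mean zero. Since $\partial_ib_{ij}=0$, the function $\partial_iq_{ij}$ is harmonic and periodic, hence constant. Therefore $\Phi_{kij}=\partial_kq_{ij}-\partial_iq_{kj}$ satisfies
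$$
\partial_k\Phi_{kij}=b_{ij},\qquad\Phi_{kij}=-\Phi_{ikj},\qquad\|\Phi\|_{C^1}\le C .
$$
For a field $G=(G_j^\beta)$ we write $(\chi G)^\alpha=\chi_j^{\alpha\beta}G_j^\beta$. The following classical computation is the energy inequality behind both large-scale estimates.

\begin{lemma}\label{twoscale}
Let $O$ be open, let $G$ be Lipschitz with compact support in $O$, and let $\varphi\in H^1(O)$. Then, with $C$ independent of $O$,
$$
\Big|\int_O\big\{A\big(G+\nabla(\chi G)\big)-\widehat AG\big\}\cdot\nabla\varphi\Big|\le C\|\nabla G\|_{L^2(O)}\|\nabla\varphi\|_{L^2(O)}.
$$
\end{lemma}

\begin{proof}
Omitting Greek indices, the $i$-th component of the expression in braces is
$$
b_{ij}G_j+a_{ik}\chi_j\partial_kG_j=\partial_k(\Phi_{kij}G_j)+(a_{ik}\chi_j-\Phi_{kij})\partial_kG_j .
$$
The first term on the right has compact support and, by skew-symmetry, zero divergence. So it is orthogonal to $\nabla\varphi$. The second term is bounded by $C|\nabla G|$.
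\end{proof}

\begin{proof}[Proof of Theorem \ref{largeG}]
Put $J=\|\cB u\|_2$. Let $v\in H^1(\Omega)$ solve $\cL_0v=0$ with the same data as $u$. That is, $v=u$ on $\partial\Omega$ in the tangential case, and $n\cdot\widehat A\nabla v=\partial_\nu u$ in the conormal case. By (G) for $\cL_0$, $\|(\nabla v)^*\|_2\le CJ$.

We first bound the error of the two-scale expansion, following \cite{Shen17}. Let
$$
G=\min\{(\delta-1)_+,1\}\nabla v,\qquad w=u-v-\chi G .
$$
Interior estimates for $\cL_0$ give $|\nabla v-G|+|\nabla G|\le C(1+\delta)^{-1}\cW(\nabla v)$. Hence, by \eqref{layer},
\begin{equation}\label{Gbound}
\int_\Omega\big(|\nabla v-G|^2+|\nabla G|^2\big)\le C\sum_{k\ge0}4^{-k}\int_{\delta<2^k}\cW(\nabla v)^2\le CJ^2 .
\end{equation}
We have $\int_\Omega A\nabla u\cdot\nabla w=\int_\Omega\widehat A\nabla v\cdot\nabla w$. In the tangential case both sides vanish, since $w\in H_0^1(\Omega)$. In the conormal case both equal $\int_{\partial\Omega}\partial_\nu u\cdot w\,d\sigma$. Consequently
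$$
\int_\Omega A\nabla w\cdot\nabla w=\int_\Omega(\widehat A-A)(\nabla v-G)\cdot\nabla w-\int_\Omega\big\{A\big(G+\nabla(\chi G)\big)-\widehat AG\big\}\cdot\nabla w .
$$
Lemma \ref{twoscale} and \eqref{Gbound} now give $\|\nabla w\|_{L^2(\Omega)}\le CJ$. With $H=|\nabla w|+C|\nabla G|$ we conclude that
\begin{equation}\label{split}
|\nabla u|\le C|\nabla v|+H,\qquad\|(\nabla v)^*\|_2+\|H\|_{L^2(\Omega)}\le CJ .
\end{equation}

By \eqref{split} and Lemma \ref{transfer}, $\|(\nabla u\,\one_{\delta\ge1})^*\|_2\le CJ$. By \eqref{split} and \eqref{layer}, $\int_{\delta<2}|\nabla u|^2\le CJ^2$. Lemma \ref{local} with $r=r_0$ and $t=1$ then shows that $\nabla u$ has n.t.\ limits and that $\|(\nabla u)^*_1\|_2\le CJ$.
\end{proof}

\section{Estimates for large scales, Part II}

We turn to the Dirichlet problem.

\begin{thm}\label{largeD}
Property {\rm(D)} holds in every domain.
\end{thm}

The first lemma is a quantitative form of the method of oscillating test functions of Murat and Tartar \cite{MuratTartar}. No boundary condition is imposed on $v$.

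\begin{lemma}\label{project}
Let $O$ be a bounded open set, and let $u\in H^1(O)$ solve $\cL u=0$. Then there is $v\in C^\infty(O)$ with $\cL_0v=0$ and $\|u-v\|_{L^2(O)}\le C\|\nabla u\|_{L^2(O)}$, where $C$ is independent of $O$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_0^\infty(O,\br^m)$. Since $\cL u=0$ and $A$ is symmetric, $\int_OA\nabla(\zeta+\chi\nabla\zeta)\cdot\nabla u=0$. Lemma \ref{twoscale} with $G=\nabla\zeta$ and $\varphi=u$ gives
$$
\Big|\int_Ou\cdot\cL_0\zeta\Big|=\Big|\int_O\widehat A\nabla\zeta\cdot\nabla u\Big|\le C\|\nabla^2\zeta\|_{L^2(O)}\|\nabla u\|_{L^2(O)} .
$$
By Plancherel's theorem, $\|\nabla^2\zeta\|_{L^2(O)}\le C\|\cL_0\zeta\|_{L^2(O)}$. So the orthogonal projection $z$ of $u$ onto the closure of $\{\cL_0\zeta\}$ in $L^2(O)$ has norm at most $C\|\nabla u\|_{L^2(O)}$. The function $v=u-z$ is orthogonal to every $\cL_0\zeta$. Thus $\cL_0v=0$ in the sense of distributions, and $v$ is smooth.
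\end{proof}

The second lemma uses only Section 4 and duality.

\begin{lemma}\label{near}
Let $u\in H^1(\Omega)$ solve $\cL u=0$, with trace $f\in W^{1,2}$. Then $\|(u)^*_1\|_2\le C\|f\|_2$.
\end{lemma}

\begin{proof}
By \eqref{locD} with $r=r_0$ and $t=1$, we have $\|(u)^*_1\|_2^2\le C\|f\|_2^2+C\int_{\delta<2}|u|^2<\infty$. By \eqref{layer}, the integral over $\{\delta<\rho\}$ can be absorbed on the left if $\rho\le r_0$ is a small good constant. Hence
$$
\|(u)^*_1\|_2\le C\|f\|_2+C\|F\|_{L^2(\Omega)},\qquad\text{where }F=u\one_{\rho\le\delta<2}.
$$
Let $w\in H_0^1(\Omega)$ solve $\cL w=F$. The energy identity and \eqref{poincare} give $\|\nabla w\|_{L^2(\Omega)}\le C\|F\|_{L^2(\Omega)}$. Since $\cL w=0$ in $\{\delta<\rho\}$ and $\nabla_{tan}w=0$, Lemma \ref{local} with $r=t=\rho/2$ gives $\|\partial_\nu w\|_2\le C\|F\|_{L^2(\Omega)}$. Finally $\int_\Omega A\nabla w\cdot\nabla u=0$, so \eqref{weak} yields
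$$
\|F\|_{L^2(\Omega)}^2=\int_\Omega F\cdot u=-\int_{\partial\Omega}\partial_\nu w\cdot f\,d\sigma\le C\|F\|_{L^2(\Omega)}\|f\|_2 .
$$
Thus $\|F\|_{L^2(\Omega)}\le C\|f\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{largeD}]
Let $u$ and $f$ be as in Lemma \ref{near}. For $s\le cR$ the set $\Omega^s=\{X\in\Omega:\delta(X)>s\}$ is a domain whose Lipschitz character is controlled by that of $\Omega$. Indeed, in a chart it is the region above the graph of
$$
x'\mapsto\sup_{|y'|\le s}\big\{\psi(x'+y')+(s^2-|y'|^2)^{1/2}\big\},
$$
which is again $M$-Lipschitz. Since $R>r_0$, we can fix a good constant $\rho\in(0,1/8)$ such that this applies to all $s\le2\rho$.

Lemma \ref{near} and \eqref{layer} give $\|u\|_{L^2(\delta<1)}\le C\|f\|_2$. Caccioppoli's inequality with the cutoff $\min\{\delta/\rho,1\}$ then gives $\|\nabla u\|_{L^2(\Omega^\rho)}\le C\|f\|_2$. By Lemma \ref{project} there is a solution of $\cL_0v=0$ in $\Omega^\rho$ with
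\begin{equation}\label{uv}
\|u-v\|_{L^2(\Omega^\rho)}\le C\|f\|_2 .
\end{equation}
In particular $\|v\|_{L^2(\rho<\delta<2\rho)}\le C\|f\|_2$. By the coarea formula, $\|v\|_{L^2(\partial\Omega^s)}\le C\|f\|_2$ for some $s\in(\rho,2\rho)$. As $v$ is smooth on $\overline{\Omega^s}$, property (D) for $\cL_0$ shows that the maximal function of $v$ relative to $\Omega^s$ has norm at most $C\|f\|_2$ in $L^2(\partial\Omega^s)$.

Let $X\in\gamma(P)$ with $\delta(X)>4\rho$, and let $Q\in\partial\Omega^s$ be the point above $P$ in a chart. Then $|X-Q|\le C\delta(X)\le2C\operatorname{dist}(X,\partial\Omega^s)$. So $X$ lies in an approach region of $\Omega^s$ at $Q$, of fixed aperture. Integrating in each chart, we get
$$
\|(v\one_{\delta>4\rho})^*\|_2\le C\|f\|_2 .
$$
Now apply Lemma \ref{transfer} with $t=4\rho$, $F_1=v$ and $F_2=u-v$. By \eqref{uv} it gives $\|(u\one_{\delta\ge8\rho})^*\|_2\le C\|f\|_2$. Since $8\rho<1$, Lemma \ref{near} covers the rest of $\Omega$.
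\end{proof}

\section{Proof of Theorems \ref{thmD}, \ref{thmR} and \ref{thmN}}

Recall from Remark \ref{rescale} that $\e=1$.

\medskip
\noindent\emph{Existence, uniqueness and estimates.}
For the regularity and Neumann problems, take the weak solution given by the Lax--Milgram theorem and apply Theorem \ref{largeG}. By the facts recalled at the start of Section 2, it attains its data n.t. By the same facts, any solution with $(\nabla u)^*\in L^2$ that attains the data n.t.\ is a weak solution in $H^1(\Omega)$ with those data. This gives uniqueness.

For the Dirichlet problem, uniqueness is Lemma \ref{unique}. Given $f\in L^2$, choose $f_k\in W^{1,2}$ with $f_k\to f$ in $L^2$, and let $u_k$ be the corresponding weak solutions. By Theorem \ref{largeD} they converge locally uniformly to a solution $u$ with $\|(u-u_k)^*\|_2\to0$ and $\|(u)^*\|_2\le C\|f\|_2$. At a.e.\ $P$, the nontangential upper limit of $|u-f(P)|$ is at most $(u-u_k)^*(P)+|f_k(P)-f(P)|$ for every $k$. Hence $u=f$ n.t.

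\medskip
\noindent\emph{Exterior solutions.}
To find the densities we pair $u$ with a solution in $\Omega_-$. This way of passing from boundary value problems to layer potentials goes back to Verchota \cite{Verchota}; see \cite{Barton} for a general version.

Let $\mathcal{H}=\{w\in L^{2d/(d-2)}(\Omega_-):\nabla w\in L^2(\Omega_-)\}$. It is a Hilbert space with squared norm $\mathcal{E}(w)=\int_{\Omega_-}A\nabla w\cdot\nabla w$. By the trace and Sobolev inequalities, $\|w\|_2^2\le CR\,\mathcal{E}(w)$. Every $f\in W^{1,2}$ is the trace of some $w\in\mathcal{H}$ with $\mathcal{E}(w)\le CR\|f\|_{1,2}^2$, obtained by extending $f$ vertically in each chart and using a partition of unity.

By Theorems \ref{largeG} and \ref{largeD}, $\cL$ has the maximal property in boxes of every size. So Lemma \ref{local} applies in $\Omega_-$ with $r=t=R$. If $w\in\mathcal{H}$, $\cL w=0$ and $\cB w\in L^2$, it gives
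\begin{equation}\label{ext}
\|\nabla_{tan}w\|_2^2+\|\partial_\nu w\|_2^2\le C\|\cB w\|_2^2+CR^{-1}\mathcal{E}(w).
\end{equation}
For $X\in\Omega$ the columns of $\Gamma(\cdot,X)$ are solutions belonging to $\mathcal{H}$. For $w$ as above, \eqref{weak} and the symmetry of $A$ therefore give $\cS(\partial_\nu w)=\cD w$ in $\Omega$. If $u\in H^1(\Omega)$ is a solution with $\partial_\nu u\in L^2$, Green's formula reads $u=\cS(\partial_\nu u)-\cD u$. Subtracting,
\begin{equation}\label{green}
u=\cS(\partial_\nu u-\partial_\nu w)+\cD(w-u)\qquad\text{in }\Omega .
\end{equation}
In each problem we choose $w$ so that one of the two terms vanishes.

\medskip
\noindent\emph{The density in Theorem \ref{thmR}.}
Let $w$ minimize $\mathcal{E}$ among the functions in $\mathcal{H}$ with trace $f$. Then $\cL w=0$, and $\|\partial_\nu w\|_2\le C\|f\|_{1,2}$ by \eqref{ext}. By \eqref{green}, $u=\cS g$ with $g=\partial_\nu u-\partial_\nu w$, and $\|g\|_2\le C\|f\|_{1,2}$.

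\medskip
\noindent\emph{The density in Theorem \ref{thmN}.}
Here $\|\nabla_{tan}u\|_2\le C\|f\|_2$. Let $w$ minimize $\mathcal{E}$ among the functions in $\mathcal{H}$ whose trace differs from that of $u$ by a constant. Add that constant to $u$, so that the traces agree. Poincar\'e's inequality on $\partial\Omega$ gives $\mathcal{E}(w)\le CR\|f\|_2^2$, so $\|\partial_\nu w\|_2\le C\|f\|_2$ by \eqref{ext}. Varying $w$ by functions with constant trace shows that $\partial_\nu w$ has mean zero. Hence $u=\cS g$ with $g=f-\partial_\nu w\in L^2_0$ and $\|g\|_2\le C\|f\|_2$.

\medskip
\noindent\emph{The density in Theorem \ref{thmD}.}
For $h\in L^2$, the Lax--Milgram theorem gives a unique solution $w_h\in\mathcal{H}$ with $\partial_\nu w_h=h$, and $\mathcal{E}(w_h)\le CR\|h\|_2^2$. Let $u_h$ be the weak solution in $\Omega$ with the same trace as $w_h$. By (G) and \eqref{ext},
$$
\|\partial_\nu u_h\|_2\le C\|\nabla_{tan}w_h\|_2\le C\|h\|_2 .
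$$
Suppose first that $f\in W^{1,2}$. Then $\partial_\nu u\in L^2$, and we let $w\in\mathcal{H}$ be the solution with $\partial_\nu w=\partial_\nu u$. Using the symmetry of $A$ first in $\Omega_-$ and then in $\Omega$, we find
$$
\int_{\partial\Omega}w\cdot h=\int_{\partial\Omega}\partial_\nu w\cdot w_h=\int_{\partial\Omega}\partial_\nu u\cdot u_h=\int_{\partial\Omega}f\cdot\partial_\nu u_h\le C\|f\|_2\|h\|_2 .
$$
So $\|w\|_2\le C\|f\|_2$. By \eqref{green}, $u=\cD g$ with $g=w-f$, and $\|g\|_2\le C\|f\|_2$. The linear map $f\mapsto g$ extends boundedly to $L^2$. For fixed $X\in\Omega$, both $u(X)$ and $\cD g(X)$ depend continuously on $f\in L^2$, so $u=\cD g$ for all $f\in L^2$. All three theorems are proved. \qed

\end{document}
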